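\documentclass[11pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\DDT}{{\rm DDT}}
\newcommand{\mult}{{\rm mult}}

\begin{document}

\title{The differential uniformity of the power functions $x^{2^t-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{quote}
{{\bf Abstract:}
The power functions $F(x)=x^{2^t-1}$ over $\F_{2^n}$ include the cube function and, up to equivalence, the inverse function. Their APN members have recently been classified, but their differential uniformity was known only for special $t$. This paper treats all $n$ and $t$. We first prove that the largest kernel dimension $\kappa$ of a trinomial $x^{q^t}-bx^q-ax$ over $\F_{q^n}$ with $ab\neq0$ equals the largest multiplicity at $(1,1)$ of a plane curve over $\F_q$ whose Newton polygon has vertices $(0,0),(1,0),(t,n)$ and which has one place at each edge. If $w$ is the lattice width of this triangle, then $\lfloor 3w/4\rfloor-1\le\kappa\le w$, and $\kappa=w$ when $n>2w^2$. For $q=2$ the function $F$ is locally differentially $(2^\kappa-2)$-uniform. This classifies, for every $k\geq2$ and every $n>2(k+1)^2$, the locally differentially $(2^k-2)$-uniform members of the family. In particular, the known differentially $6$-uniform members are the only ones for $n\ge33$. We also decide for which $n$ coprime to $t(t-1)$ some trinomial of the above form splits completely.
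}
\end{quote}

\section{Introduction}
How well a block cipher withstands the differential attack of Biham and Shamir \cite{BS} depends on the derivatives of its S-boxes. For $F:\F_{2^n}\to\F_{2^n}$, put
\[\DDT_F(a,b)=\#\{x\in\F_{2^n}:F(x+a)+F(x)=b\}.\]
The largest of these numbers with $a\ne0$ is the differential uniformity $\Delta_F$ \cite{Nyberg}, and $F$ is almost perfect nonlinear (APN) if $\Delta_F=2$. For a power function it suffices to take $a=1$, and the entries with $b\in\F_2$ are best treated separately. Following \cite{BCC1,BP}, a power function is called locally differentially $\delta_F$-uniform, where
\[\delta_F=\max\{\DDT_F(1,b):b\in\F_{2^n}\setminus\F_2\}.\]

Blondeau, Canteaut and Charpin \cite{BCC1} began the systematic study of the family
\[F(x)=x^{2^t-1},\quad 2\le t\le n-1.\]
They showed that $\delta_F=2^r-2$ for some $r\le\min\{t,n-t+1\}$, computed several differential spectra, and conjectured that $F$ is APN only for $t\in\{2,(n+1)/2,n-1\}$. Blondeau and Perrin \cite{BP} studied further members with $\delta_F=6$. The conjecture was proved by G\"olo\u{g}lu for even $n$ and has just been completed by Cheng and Hu; see \cite{CH}. These results, collected in Table \ref{tab1}, separate $\Delta_F=2$ from $\Delta_F>2$. As far as we know, they leave open the value of $\Delta_F$ for general $t$, and even the question whether the known differentially $6$-uniform members are the only ones in large fields.

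The same problem arises for the linearized trinomials $x^{q^t}-bx^q-ax$ over $\F_{q^n}$. Bartoli and Zhou \cite{BZ} showed that kernels of dimension at least three occur when $t\geq3$ and $n>4t+2$. McGuire and Mueller \cite{MM} determined the trinomials that split completely for $n\le t^2-t+1$. For larger $n$, Santonastaso and Zullo \cite{SZ} gave conditions on the coefficients and further examples.

\begin{table}[!htb]\footnotesize
\caption{Differential uniformity of $F(x)=x^{2^t-1}$ over $\F_{2^n}$}\label{tab1}
\centering
\begin{tabular}{lll}
\hline
Condition & Result & Refs.\\ \hline
$t=2,\ n-1,\ (n+1)/2,\ n/2,\ n/2+1$ & $\delta_F=2$ & \cite{BCC1}\\
$t=3,\ n-2$ & $\delta_F=6$ & \cite{BCC1}\\
$t=(n-1)/2,\ (n+3)/2$, or $3t\equiv1,2\pmod n$ & $\delta_F=6$ & \cite{BP}\\
$t\ne2,\ (n+1)/2,\ n-1$ & $\Delta_F>2$ & \cite{CH}\\
$n>2w^2$ & $\delta_F=2^w-2$ & Theorem \ref{thm.diff}\\
$n>w^2$ & $\delta_F=2^{w-1}-2$ or $2^w-2$ & Theorem \ref{thm.diff}\\
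all $n$ and $t$ & $\delta_F=2^\kappa-2$ & Theorem \ref{thm.diff}\\ \hline
\end{tabular}\\
Here $w$ is defined in \eqref{eq.w} and $\kappa$ is given by Theorem \ref{thm.main}. The rows with $\delta_F=6$ exclude small $n$.
\end{table}

Our setting resembles that of Li, Xie, Xu, Yu and Zeng \cite{LXXYZ} for a family of Niho type power functions. They express a DDT entry as the difference between the numbers of roots of two related equations. One equation describes the fixed points of a semilinear map, and the other those of its second iterate. For $x^{2^t-1}$ a DDT entry is again a difference of two root counts governed by a semilinear map, now in dimension $t$. We compare this map with its $n$-th iterate, which is linear and is known to control the number of roots \cite{CMPZ,MS}. After inserting a parameter into the trinomial, the characteristic polynomial of this iterate defines a plane curve over $\F_q$, and a large kernel produces a point of high multiplicity. Our main theorem is the converse: every suitable curve comes from a trinomial whose kernel dimension is at least the multiplicity.

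The curve is a twisted form of the spectral curve of the hexagonal dimer model \cite{KO}. The converse uses Lang's theorem \cite{Lang} and Drinfeld's construction of commuting twisted operators from line bundles, including his vanishing lemma \cite{Drinfeld,Mumford,Thakur}, of which we prove the version that we need. The answer is governed by the integer
\begin{equation}\label{eq.w}
w=w(n,t)=\min\left\{\max\{|\alpha|,|\beta|,|\alpha-\beta|\}:\ (\alpha,\beta)\in\Z^2\setminus\{(0,0)\},\ \alpha t\equiv\beta \!\!\pmod n\right\}.
\end{equation}
We prove that $2^{\lfloor3w/4\rfloor-1}-2\le\delta_F\le2^w-2$, with equality on the right when $n>2w^2$. Thus $\delta_F$ is small exactly when $t$ is congruent modulo $n$ to a fraction of small height. When $\gcd(n,t(t-1))=1$, the exact value of $\Delta_F$ is given in all cases by linear systems over $\F_2$ in $(n+5)/2$ unknowns.

Section \ref{prel} collects notation and auxiliary results. Section \ref{kernel} deals with the kernels of linearized trinomials over an arbitrary finite field. Section \ref{diff} applies these results to $x^{2^t-1}$, and Section \ref{conc} lists what remains open.

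\section{Preliminaries}\label{prel}
Throughout, $q$ is a power of a prime $p$, $2\le t\le n-1$, $K=\F_{q^n}$, and
\[e=\gcd(t,n),\qquad e'=\gcd(t-1,n).\]
We write $\kappa_q(n,t)$ for the largest $\F_q$-dimension of the kernel in $K$ of a trinomial $x^{q^t}-bx^q-ax$ with $a,b\in K^*$. For function fields we follow \cite{Stichtenoth}. In particular, $(f)$ is the divisor of $f$, and $\LL(D)=\{f:(f)\ge-D\}\cup\{0\}$.

\begin{lem}[Theorem 1, \cite{BCC1}]\label{lem.BCC}
Let $F(x)=x^{2^t-1}$ over $\F_{2^n}$. Then $\DDT_F(1,0)=2^e-2$ and $\DDT_F(1,1)=2^{e'}$. For $b\notin\F_2$,
\[\DDT_F(1,b)=\#\{x\in\F_{2^n}:x^{2^t}+bx^2+(b+1)x=0\}-2.\]
\end{lem}

\begin{lem}\label{lem.irr}
For every $\ell\ge1$ there is an irreducible polynomial of degree $\ell$ over $\F_q$ with prescribed nonzero leading and constant coefficients.
\end{lem}

\begin{proof}
Let $\ell\ge2$. Exactly $1+q+\cdots+q^{\ell-1}$ elements of $\F_{q^\ell}$ have a given nonzero norm, while the proper subfields contain at most $\sum_{1\le j\le\ell/2}q^j$ elements. So some element with that norm has degree $\ell$, and we take a multiple of its minimal polynomial.
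\end{proof}

Let $\T$ be the triangle with vertices $(0,0)$, $(1,0)$, $(t,n)$. Its area is $n/2$. Its edges $\Gamma_0=[(0,0),(1,0)]$, $\Gamma_1=[(0,0),(t,n)]$ and $\Gamma_2=[(1,0),(t,n)]$ have lattice lengths $1$, $e$, $e'$ and primitive inner normals
\[\nu_0=(0,1),\qquad \nu_1=(n,-t)/e,\qquad \nu_2=(-n,t-1)/e'.\]
The integral linear forms take the values $0,\alpha,\beta$ at the vertices, where $(\alpha,\beta)$ runs through the solutions of $\alpha t\equiv\beta\pmod n$. Hence $w$ is the lattice width of $\T$.

\begin{lem}\label{lem.width}
We have $2\le w\le\sqrt{4n/3}$. If $n\ge t^2$, then $w=t$.
\end{lem}

\begin{proof}
Since $t\not\equiv0,1\pmod n$, we have $w\ge2$. The hexagon $|\alpha|,|\beta|,|\alpha-\beta|\le r$ has area $3r^2$, and the lattice in \eqref{eq.w} has determinant $n$. Minkowski's theorem gives the upper bound. The nonzero multiples of $(1,t)$ contribute the minimum $t$ to \eqref{eq.w}. Every other nonzero lattice vector satisfies $n\le|(t-1)\alpha+(\alpha-\beta)|\le t\max\{|\alpha|,|\alpha-\beta|\}$, which proves the last claim.
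\end{proof}

Let $H=\sum h_{ij}X^iY^j\in\F_q[X,Y]$ have Newton polygon $\T$. The \emph{edge polynomial} of $\Gamma_k$ is the univariate polynomial whose coefficients are the $h_{ij}$ at the consecutive lattice points of $\Gamma_k$. Let $\m=(X-1,Y-1)$ in the ring $\Lambda=\F_q[X^{\pm1},Y^{\pm1}]$, and let $\mult(H)$ be the largest $\mu$ with $H\in\m^\mu$. This number is unchanged by a unimodular affine transformation of the exponents. The next lemma gathers standard facts.

\begin{lem}\label{lem.curve}
The polynomial $H$ is absolutely irreducible. Its function field $E=\F_q(X,Y)$ has effective divisors $P,A,B,M$ with pairwise disjoint supports and degrees $1,e,e',\mult(H)$, respectively, such that
\begin{equation}\label{eq.div}
(X)=\frac ne A-\frac n{e'}B,\qquad (Y)=P-\frac teA+\frac{t-1}{e'}B,
\end{equation}
and $X-1$, $Y-1$ have valuation at least $v_Q(M)$ at each place $Q$ in the support of $M$. If the edge polynomial of $\Gamma_1$ (resp.\ $\Gamma_2$) is irreducible, then $A$ (resp.\ $B$) is a place.
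\end{lem}

\begin{proof}
The Newton polygon of a product is the Minkowski sum of those of the factors, and a Minkowski summand of a triangle is a point or a homothetic triangle. As $\Gamma_0$ has lattice length one and $h_{00}\neq0$, the polynomial $H$ is absolutely irreducible (cf.\ \cite{Gao}).

Let $Q$ be a place at which $X$ and $Y$ are not both units. The least valuation among the terms of $H$ is attained at least twice, so $(v_Q(X),v_Q(Y))=m_Q\nu_k$ for some $k$ and some integer $m_Q\ge1$. Fix $k$, and choose monomials $U,V$ whose exponents form a basis of $\Z^2$, with $\nu_k$-weights $0$ and $1$. Up to a monomial factor,
\[H=h(U)+VH_1(U,V),\qquad H_1\in\F_q[U^{\pm1},V],\]
where $h$ is the edge polynomial of $\Gamma_k$. The places belonging to $\nu_k$ are those centred at the points $(U,V)=(u,0)$ with $h(u)=0$, and $m_Q=v_Q(V)$. Intersecting with $V=0$ gives $\sum m_Q\deg Q=\deg h$. Let $P,A,B$ be the divisors $\sum m_QQ$ for $k=0,1,2$. Then \eqref{eq.div} holds. If $h$ is irreducible, each of these places has degree at least $\deg h$, so there is only one, and $m_Q=1$.

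Finally, let $M=\sum\min\{v_Q(X-1),v_Q(Y-1)\}\,Q$, summed over the places centred at $(1,1)$. Its degree is the intersection number at $(1,1)$ of the curve with a general line through that point over $\overline{\F}_q$, which is $\mult(H)$.
\end{proof}

\section{Kernel dimensions of linearized trinomials}\label{kernel}
In this section we describe $\kappa_q(n,t)$ in terms of curves and then evaluate it.

\begin{defn}
A polynomial $H\in\F_q[X,Y]$ with Newton polygon $\T$ is \emph{admissible} if each of the divisors $A$ and $B$ is a multiple of a single place.
\end{defn}

By Lemma \ref{lem.curve}, $H$ is admissible if its edge polynomials are irreducible. When $e=e'=1$, every $H$ with Newton polygon $\T$ is admissible.

\begin{thm}\label{thm.main}
For every prime power $q$ and all $2\le t\le n-1$,
\[\kappa_q(n,t)=\max\{\mult(H): H\in\F_q[X,Y]\ \text{is admissible}\}.\]
\end{thm}

We prove the two inequalities in Lemmas \ref{lem.up} and \ref{lem.down}. In both, $E'=EK$ is the constant field extension of $E$. We let $\sigma$ be the generator of ${\rm Gal}(E'/E)$ that acts on $K$ as $x\mapsto x^q$, and ${\rm N}$ the norm from $E'$ to $E$.

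\begin{lem}\label{lem.up}
If $a,b\in K^*$ and $x^{q^t}-bx^q-ax$ has a kernel of dimension $\mu$ in $K$, then there is an admissible $H$ with $\mult(H)\ge\mu$.
\end{lem}

\begin{proof}
Let $C$ be the matrix of the map $(s_0,\dots,s_{n-1})\mapsto(s_1,\dots,s_{n-1},Xs_0)$, so that $C^n$ is the scalar $X$. Put $D_a={\rm diag}(a,a^q,\dots,a^{q^{n-1}})$ and
\[\mathcal M=D_a+D_bC-YC^t,\qquad H=\det\mathcal M.\]
Raising the coefficients in $K$ to the power $q$ turns $\mathcal M$ into $C\mathcal MC^{-1}$. Hence $H\in\F_q[X,Y]$. At $(X,Y)=(1,1)$, the matrix $\mathcal M$ is the Dickson matrix of $ax+bx^q-x^{q^t}$, which has corank $\mu$ \cite{WL}. After constant row operations, $\mu$ rows of $\mathcal M$ vanish at $(1,1)$, and so $\mult(H)\ge\mu$.

A term in the expansion of $\det\mathcal M$ takes its entries from $YC^t$ in $j$ rows, from $D_bC$ in $l$ rows, and from $D_a$ in the other rows. Every column is used once, so $l+tj=ni$, where $i$ is the exponent of $X$ in the term. The inequalities $j\ge0$, $l\ge0$ and $l+j\le n$ say that $(i,j)\in\T$. Each vertex of $\T$ comes from exactly one term, and that term is nonzero. Thus $H$ has Newton polygon $\T$.

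It remains to show that $H$ is admissible. If $\mathcal M$ has corank $r$ over $E'$, then $H^r$ divides $\det\mathcal M=H$. So the kernel of $\mathcal M$ over $E'$ is spanned by one vector $\mathbf v$. Since $\sigma(\mathcal M)=C\mathcal MC^{-1}$, the vector $C^{-1}\sigma(\mathbf v)$ also lies in the kernel. Therefore $C\mathbf v=f\sigma(\mathbf v)$ for some $f\in E'^*$, and iterating $n$ times gives $X={\rm N}(f)$. It follows that, for every place $Q$ of $E$, the valuation $v_Q(X)$ is divisible by the local degree $n/\gcd(n,\deg Q)$.

If $Q$ occurs in $A$ with coefficient $m_Q\geq1$, then $v_Q(X)=m_Qn/e$, and so $e$ divides $m_Q\gcd(n,\deg Q)$. Hence $m_Q\deg Q\ge e=\deg A$, that is, $A=m_QQ$. The same argument applies to $B$.
\end{proof}

\begin{lem}\label{lem.down}
If $H$ is admissible and $\mu=\mult(H)\ge1$, then there are $a,b\in K^*$ such that $x^{q^t}-bx^q-ax$ has $\mu$ roots in $K$ that are linearly independent over $\F_q$.
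\end{lem}

\begin{proof}
We regard $P,A,B,M$ as $\sigma$-invariant divisors of $E'$, and write $g$ for the genus.

\textbf{Step 1:} \emph{A semilinear operator.}
We have $A=mQ$ for a place $Q$ of $E$ with $m\deg Q=e$. As $e\mid n$, the place $Q$ splits in $E'$ into places of degree one, which $\sigma$ permutes cyclically. Let $A_0$ be one of them, and put $A_i=\sigma^iA_0$ for $i\in\Z$. Then $A_{i+e}=A_i$ and $A_0+\cdots+A_{e-1}=A$. Define $B_i$ in the same way. By \eqref{eq.div},
\begin{equation}\label{eq.norm}
\sum_{i=0}^{n-1}(A_i-B_i)=(X).
\end{equation}

Let $J$ be the Jacobian of the curve. Lang's theorem \cite{Lang} states that $z\mapsto\sigma z-z$ is surjective on $J(\overline\F_q)$, where $\sigma$ acts as the Frobenius map. Choose $z$ with $\sigma z-z=[B_0-A_0]$. By \eqref{eq.norm} we have $\sigma^nz=z$, so $z$ is the class of a divisor of degree zero of $E'$. Adding $gP$, we obtain a divisor $D$ of degree $g$ and a function $f\in E'^*$ with
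\begin{equation}\label{eq.f}
(f)=\sigma D-D+A_0-B_0.
\end{equation}
By \eqref{eq.norm}, ${\rm N}(f)$ is a constant multiple of $X$. The norm from $K$ to $\F_q$ is surjective, so we may scale $f$ to get ${\rm N}(f)=X$.

Define $\Phi:E'\to E'$ by $\Phi(s)=f\sigma(s)$. This map is bijective and $\sigma$-semilinear, and $\Phi^n$ is multiplication by $X$. By \eqref{eq.f}, for every divisor $G$ of $E'$,
\begin{equation}\label{eq.Phi}
\Phi\,\LL(D+G)=\LL(D+\sigma G+B_0-A_0).
\end{equation}

\textbf{Step 2:} \emph{Drinfeld's vanishing argument.}
Define divisors $S_k$ for $k\in\Z$ by $S_0=0$ and $S_{k+1}=S_k+B_k$. Then $\deg S_k=k$ and $S_{k+1}=\sigma S_k+B_0$. We claim that, for every $\sigma$-invariant divisor $G$,
\begin{equation}\label{eq.van}
\dim_K\LL(D+G+S_k)=\max\{0,\ \deg G+k+1\}.
\end{equation}
Write $V_k=\LL(D+G+S_k)$. By \eqref{eq.Phi}, $\Phi V_k=\LL(D+G+S_{k+1}-A_0)\subseteq V_{k+1}$. Since $A_0\ne B_k$,
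\[\Phi V_k\cap V_k=\LL(D+G+S_k-A_0)=\Phi V_{k-1}.\]
Hence $\Phi$ maps $V_k\setminus V_{k-1}$ into $V_{k+1}\setminus V_k$. Now $\dim V_k$ is zero for very negative $k$ and grows by at most one at each step. We have just seen that, once it has grown, it grows at every later step. For large $k$ it equals $\deg G+k+1$ by the Riemann--Roch theorem. This proves \eqref{eq.van}.

From now on $V_k=\LL(D+S_k)$. Then $V_{-1}=0$ and $V_0=Ks$ for some $s\neq0$, and $s,\Phi s,\dots,\Phi^ks$ is a basis of $V_k$ for each $k\geq0$.

\textbf{Step 3:} \emph{The trinomial.}
Since $e\mid t$ and $e'\mid t-1$, repeated use of \eqref{eq.Phi} gives
\[\Phi^ts\in\LL\Big(D+\sum_{i=0}^{t-1}(B_i-A_i)\Big)=\LL\Big(D+B_0+\frac{t-1}{e'}B-\frac teA\Big).\]
By \eqref{eq.div}, $Y\Phi^ts\in\LL(D+B_0-P)\subseteq V_1$. Therefore
\begin{equation}\label{eq.rel}
Y\Phi^ts=as+b\,\Phi s\qquad\text{for some }a,b\in K,
\end{equation}
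and $a,b$ are not both zero. By \eqref{eq.van}, $\LL(D-P)=0$. If $b=0$, then
\[s\in\LL(D)\cap\LL(D+B_0-P)=\LL(D-P)=0.\]
If $a=0$, then
\[\Phi s\in\LL(D+B_0-A_0)\cap\LL(D+B_0-P)=\Phi\,\LL(D-P)=0.\]
Both are impossible, so $ab\ne0$.

\textbf{Step 4:} \emph{The roots.}
Let $R$ be the set of $h\in E'$ with $v_Q(h)\ge-v_Q(D)$ for all $Q$ in the support of $M$. Define $R'\subseteq R$ in the same way with $D-M$ in place of $D$. By weak approximation, $\dim_KR/R'=\deg M=\mu$. The support of $M$ contains no $A_i$ or $B_i$. Hence $R$ contains every $V_k$, and \eqref{eq.f} shows that $\Phi$ preserves $R$ and $R'$.

By Lemma \ref{lem.curve}, multiplication by $X$ and by $Y$ is the identity on $R/R'$. So $\Phi$ induces a $\sigma$-semilinear map of $R/R'$ whose $n$-th iterate is the identity. By Galois descent, $R/R'$ has a $K$-basis of vectors fixed by $\Phi$. Let $x_1,\dots,x_\mu\in K$ be the coordinates of $s$ in this basis. Then $\Phi^ks$ has coordinates $x_1^{q^k},\dots,x_\mu^{q^k}$, and \eqref{eq.rel} becomes
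\[x_i^{q^t}=ax_i+bx_i^q,\qquad 1\le i\le\mu.\]
By \eqref{eq.van} with $G=-M$, we have $V_{\mu-1}\cap R'=\LL(D-M+S_{\mu-1})=0$. Thus $s,\Phi s,\dots,\Phi^{\mu-1}s$ remain linearly independent in $R/R'$. This means that the matrix $\big(x_i^{q^k}\big)_{1\le i\le\mu,\ 0\le k<\mu}$ is nonsingular, so $x_1,\dots,x_\mu$ are linearly independent over $\F_q$.
\end{proof}

Lemmas \ref{lem.up} and \ref{lem.down} together prove Theorem \ref{thm.main}. The condition $H\in\m^\mu$ is linear in the coefficients of $H$, so we can now estimate $\kappa_q(n,t)$ by interpolation.

\begin{thm}\label{thm.width}
Let $\kappa=\kappa_q(n,t)$ and $w=w(n,t)$. Then
\begin{equation}\label{eq.bounds}
\min\left\{w-1,\ \left\lceil\frac{n(w-1)}{w^2}\right\rceil-1\right\}\le\kappa\le w.
\end{equation}
In particular, $\kappa\ge\lfloor3w/4\rfloor-1$, and $\kappa\ge w-1$ if $n>w^2$. Moreover, $\kappa=w$ if $n>2w^2$.
\end{thm}

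\begin{proof}
A linear form that attains the width is primitive. After a unimodular affine transformation of the exponents, we may therefore write the monomials as $\xi^x\eta^y$ and assume that $y$ ranges over $[0,w]$ on $\T$. If $\T$ has a horizontal edge, we may assume that it lies on $y=0$. We still have $\m=(\xi-1,\eta-1)$.

An admissible $H$ is irreducible with a two-dimensional Newton polygon, so it is not divisible by $\xi-1$. Thus $H(1,\eta)$ is a nonzero polynomial of degree at most $w$, and it is divisible by $(\eta-1)^{\mult(H)}$. Theorem \ref{thm.main} gives $\kappa\le w$.

For the lower bounds, let $I\subset\Lambda$ be the span of the monomials with exponents in the interior of $\T$. Fix $\mu\geq1$, and put $\Lambda_r=(\xi-1)^r\Lambda+\m^\mu$ for $0\le r\le\mu$. We claim that, for $1\leq r\leq\mu$,
\begin{equation}\label{eq.row}
w-\frac{rw^2}{n}>\mu-r+1\quad\Longrightarrow\quad \Lambda_{r-1}\subseteq I+\Lambda_r.
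\end{equation}
The longest horizontal section of $\T$ has length $n/w$. The heights $y\in(0,w)$ at which the section is longer than $r$ therefore form an open interval of length $w-rw^2/n$. Under the hypothesis of \eqref{eq.row}, this interval contains $\mu-r+1$ consecutive integers. At each such height $y$ there are $r$ consecutive interior lattice points. So $I$ contains an element $\xi^x(\xi-1)^{r-1}\eta^y$, which is congruent to $(\xi-1)^{r-1}\eta^y$ modulo $\Lambda_r$. These elements span $\Lambda_{r-1}/\Lambda_r$, because $\mu-r+1$ consecutive powers of $\eta$ span $\F_q[\eta^{\pm1}]/(\eta-1)^{\mu-r+1}$. This proves \eqref{eq.row}.

By Lemma \ref{lem.irr}, there are polynomials $H_0$ supported on the boundary of $\T$ that have irreducible edge polynomials and arbitrary nonzero coefficients at the vertices. If such an $H_0$ lies in $I+\m^\mu$, then subtracting an element of $I$ gives an admissible polynomial in $\m^\mu$, and so $\kappa\ge\mu$. We apply this in two cases.

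\textbf{Case 1:} $\mu\le w-1$ and $\mu<n(w-1)/w^2$.
The hypothesis of \eqref{eq.row} reads $w-1-\mu>r(w^2/n-1)$. If $n>w^2$, it holds for all $r\geq1$ because the right side is negative. If $n\le w^2$, the strongest instance is $r=\mu$, which is the inequality $\mu<n(w-1)/w^2$. Hence $\Lambda=I+\m^\mu$, and any $H_0$ will do. This proves \eqref{eq.bounds}. The bound $\lfloor3w/4\rfloor-1$ follows since $n\ge3w^2/4$ by Lemma \ref{lem.width}.

\textbf{Case 2:} $\mu=w$ and $n>2w^2$.
The hypothesis of \eqref{eq.row} holds for $2\le r\le w$, so $\Lambda_1\subseteq I+\m^w$. The instance $r=2$ also shows that there are interior lattice points at all the heights $1,\dots,w-1$.

We choose $H_0$ so that $H_0(1,\eta)$ is monic of degree $w$ with constant term $(-1)^w$. If $\T$ has no horizontal edge, this only prescribes the coefficients at two vertices. Otherwise the horizontal edge has length $n/w\ge2$, so an irreducible edge polynomial does not vanish at $1$. We scale it to take the value $(-1)^w$ there, and then fill in the other two edges by Lemma \ref{lem.irr}. Now $H_0(1,\eta)-(\eta-1)^w$ is a linear combination of $\eta,\dots,\eta^{w-1}$. Hence $H_0\in I+\Lambda_1=I+\m^w$, and $\kappa\ge w$.
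\end{proof}

\begin{cor}\label{cor.mu}
Let $\mu\ge3$ and $n>2\mu^2$. Then $\kappa_q(n,t)\ge\mu$ if and only if $w(n,t)\ge\mu$.
\end{cor}

\begin{proof}
The cases $w\le\mu$ are covered by Theorem \ref{thm.width}, so let $w>\mu$. The function $(x-1)/x^2$ decreases for $x\ge2$. By Lemma \ref{lem.width} and $n\geq2\mu^2+1$,
\[\frac{n(w-1)}{w^2}\ge\frac{\sqrt{3n}}{2}-\frac34\ge\frac{\sqrt{6\mu^2+3}}2-\frac34>\mu,\]
where the last step is equivalent to $8\mu(\mu-3)+3>0$. Now apply \eqref{eq.bounds}.
\end{proof}

We next ask when a trinomial splits completely, that is, when $\kappa_q(n,t)=t$. This is impossible for $n\le t(t-1)$ with $t\nmid n$ \cite[Theorem 1.1]{MM}. It always happens for $n>2t^2$, by Lemma \ref{lem.width} and Theorem \ref{thm.width}. In between, the answer depends on the characteristic.

\begin{thm}\label{thm.split}
Let $n>t(t-1)$ and $\gcd(n,t(t-1))=1$. Write $n=tu+(t-1)c$ with integers $u$ and $0\le c<t$. Then $\kappa_q(n,t)=t$ if and only if
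\[p\ \Big|\ \binom{c+k-1-\lfloor(k-1)c/t\rfloor}{k}\]
for every $k\in\{1,\dots,t-1\}$ with $\lfloor kc/t\rfloor+\lfloor ku/(t-1)\rfloor<k$.
\end{thm}

\begin{proof}
The hypotheses give $c\ge1$, $u\ge1$ and $c+u\ge t$. The unimodular map $(i,j)\mapsto(-c+(u+c)i-j,\ i)$ sends the vertices of $\T$ to $(-c,0)$, $(u,1)$ and $(0,t)$. We use these coordinates, with monomials $\xi^x\eta^y$. By Theorem \ref{thm.main}, we must decide whether some $H\in\m^t$ has this triangle as its Newton polygon. Normalize $H$ to be monic in $\eta$, and write
\[H=\sum_{k=0}^t(-1)^kG_k(\xi)(\eta-1)^{t-k},\qquad G_0=1.\]
Then $H\in\m^t$ if and only if $(\xi-1)^k\mid G_k$ for all $k$.

For $k\le t-1$, the section of the triangle at height $t-k$ is $I_k=[-kc/t,\ ku/(t-1)]$, and these intervals increase with $k$. So the terms of $H$ of positive height lie in the triangle if and only if each $G_k$ with $k\le t-1$ has its exponents in $I_k$. The part of height zero is $(-1)^t\sum_kG_k$, and it must be a multiple of $\xi^{-c}$. Setting $\xi=1$ shows that $\sum_kG_k=\xi^{-c}$, which determines $G_t$. Put
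\[r_k=\lfloor kc/t\rfloor,\qquad m_k=r_k+\lfloor ku/(t-1)\rfloor-k,\qquad \Theta_k=\xi^{-r_k}(\xi-1)^k.\]
We conclude that $\kappa_q(n,t)=t$ if and only if the congruence
\begin{equation}\label{eq.cong}
1+\sum_{k=1}^{t-1}G_k\equiv\xi^{-c}\pmod{(\xi-1)^t}
\end{equation}
has a solution in which each $G_k$ is $\Theta_k$ times a polynomial of degree at most $m_k$, and $\xi^u$ occurs in $G_{t-1}$. Here $G_k=0$ if $m_k<0$.

The requirement on $\xi^u$ can be dropped. Indeed, $m_{t-1}=c+u-t\geq0$. If $m_{t-1}\ge1$, we may add to $G_{t-1}$ any multiple of $\xi^{u-t}(\xi-1)^t$. If $m_{t-1}=0$, then $G_t=\xi^{-c}-\sum_{k<t}G_k$ is divisible by $(\xi-1)^t$, has its exponents in the interval $[-c,u]$ of length $t$, and contains $\xi^{-c}$. Hence it contains $\xi^u$, and this term can only come from $G_{t-1}$.

Since $\Theta_k$ vanishes to order exactly $k$ at $\xi=1$, there is a unique expansion $\xi^{-c}=\sum_{k\ge0}\gamma_k\Theta_k$ in $\F_q[[\xi-1]]$, with $\gamma_0=1$. As $0\le r_{j+1}-r_j\le1$ for all $j$, the elements $\Theta_0,\dots,\Theta_{k-1}$ span $\xi^{-r_{k-1}}$ times the polynomials of degree less than $k$. Thus $\xi^{r_{k-1}}\sum_{j<k}\gamma_j\Theta_j$ is the Taylor polynomial of degree less than $k$ of $\xi^{r_{k-1}-c}$ at $1$. Comparing the next coefficients gives
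\[\gamma_k=\binom{r_{k-1}-c}{k}=(-1)^k\binom{c+k-1-r_{k-1}}{k}\quad\text{in }\F_q.\]

Finally, put $\varepsilon=n/(t(t-1))-1>0$. Then $k\varepsilon-2<m_k\le k\varepsilon$. If $k\varepsilon<1$, then $m_k\le0$, so \eqref{eq.cong} forces $G_k=\gamma_k\Theta_k$ successively for these $k$. This is allowed exactly when $m_k=0$ or $\gamma_k=0$. If $k\varepsilon\ge1$, then $m_k\ge0$, and the choice $G_k=\gamma_k\Theta_k$ is always allowed. Hence \eqref{eq.cong} is solvable if and only if $\gamma_k=0$ whenever $1\leq k\le t-1$ and $m_k<0$.
\end{proof}

\begin{remark}
For $t\geq3$ and $n=t^2-t+1$ we have $u=1$ and $c=t-1$. The criterion then says that $p$ divides $t-1$ and $\binom tk$ for $2\le k\le t-2$, which holds if and only if $t-1$ is a power of $p$. This agrees with the result of McGuire and Mueller \cite{MM}.
\end{remark}

\section{The differential uniformity of the power function $F(x)=x^{2^t-1}$}\label{diff}
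We now take $q=2$.

\begin{thm}\label{thm.diff}
Let $F(x)=x^{2^t-1}$ over $\F_{2^n}$ with $2\le t\le n-1$. Let $\kappa$ be the largest multiplicity at $(1,1)$ of an admissible polynomial in $\F_2[X,Y]$, and let $w=w(n,t)$. Then
\[\delta_F=2^\kappa-2,\qquad \Delta_F=\max\left\{2^\kappa-2,\ 2^{\gcd(t,n)}-2,\ 2^{\gcd(t-1,n)}\right\}.\]
Moreover, the following hold.
\begin{enumerate}
\item[(i)] We always have $\lfloor3w/4\rfloor-1\le\kappa\le w$.
\item[(ii)] If $n>w^2$, then $\kappa\in\{w-1,w\}$. If $n>2w^2$, then $\kappa=w$.
\item[(iii)] If $\gcd(n,t(t-1))=1$, then $\kappa$ is the largest $\mu$ for which the linear system
\[h_{00}=h_{10}=h_{tn}=1,\qquad\sum_{(i,j)\in\T\cap\Z^2}\binom ir\binom js h_{ij}=0\quad(r,s\geq0,\ r+s<\mu)\]
in $(n+5)/2$ unknowns has a solution over $\F_2$.
\end{enumerate}
\end{thm}

\begin{proof}
For $b\notin\F_2$, the trinomial $x^{2^t}+bx^2+(b+1)x$ has nonzero coefficients and the root $1$. Conversely, let $x^{2^t}+bx^2+ax$ with $ab\ne0$ have a root $\theta\ne0$. Replacing $x$ by $\theta x$ and dividing by $\theta^{2^t}$ gives a trinomial $x^{2^t}+b'x^2+(b'+1)x$ with $b'\notin\F_2$ and the same kernel dimension. By Lemma \ref{lem.BCC}, $\delta_F=2^{\kappa_2(n,t)}-2$. Theorem \ref{thm.main} and Lemma \ref{lem.BCC} now give both formulas, and Theorem \ref{thm.width} gives (i) and (ii).

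In (iii) every polynomial with Newton polygon $\T$ is admissible, and the sums are its Taylor coefficients at $(1,1)$. By Pick's formula, $\T$ contains $(n+5)/2$ lattice points.
\end{proof}

Theorem \ref{thm.diff} allows us to list the members of the family with any given local differential uniformity.

\begin{cor}\label{cor.class}
Let $k\ge2$ and $n>2(k+1)^2$. Then $x^{2^t-1}$ is locally differentially $(2^k-2)$-uniform over $\F_{2^n}$ if and only if $w(n,t)=k$.
\end{cor}

\begin{proof}
If $w\le k$, then $\kappa=w$ by Theorem \ref{thm.diff}. If $w\ge k+1$, then $\kappa\ge k+1$ by Corollary \ref{cor.mu}.
\end{proof}

\begin{cor}\label{cor.six}
Let $n\ge33$ and $F(x)=x^{2^t-1}$ with $2\le t\le n-1$. Then $\delta_F=6$ if and only if
\[t\in\left\{3,\ n-2,\ \frac{n-1}2,\ \frac{n+3}2\right\}\qquad\text{or}\qquad 3t\equiv0,1,2,3\pmod n.\]
Furthermore, $\Delta_F=6$ if and only if either $t\in\{3,(n+3)/2\}$, or $3\nmid n$ and one of the following holds: $t=n-2$, $t=(n-1)/2$, $3t\equiv1\pmod n$, $3t\equiv2\pmod n$.
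\end{cor}

\begin{proof}
Up to sign, the pairs $(\alpha,\beta)$ with $\alpha\neq0$ and $\max\{|\alpha|,|\beta|,|\alpha-\beta|\}=2$ are
\[(1,2),\ (1,-1),\ (2,0),\ (2,1),\ (2,2).\]
They give $t\in\{2,\ n-1,\ n/2,\ (n+1)/2,\ n/2+1\}$. The pairs with maximum $3$ are
\[(1,3),\ (1,-2),\ (2,-1),\ (2,3),\ (3,0),\ (3,1),\ (3,2),\ (3,3).\]
They give the values of $t$ in the first assertion. The two lists of values are disjoint for $n\geq33$, so this assertion is Corollary \ref{cor.class} with $k=3$.

If $\Delta_F=6$, then $w\le3$ by Corollary \ref{cor.mu}. The five values of $t$ with $w=2$ give $\Delta_F\le4$ or $\Delta_F\ge2^{n/2}-2$. Hence $\Delta_F=6$ if and only if $w=3$, $e\le3$ and $e'\le2$. If $3t\equiv0$ or $3\pmod n$, then $e$ or $e'$ equals $n/3$. If $t=n-2$ or $t=(n-1)/2$, then $e\le2$ and $e'=\gcd(3,n)$. In the remaining cases $e\le3$ and $e'\le2$, and $3t\equiv1,2\pmod n$ forces $3\nmid n$.
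\end{proof}

\begin{remark}
The functions with $\Delta_F=6$ in Corollary \ref{cor.six} are those studied in \cite{BCC1,BP}; what is new is that there are no others. For $k=2$, Corollary \ref{cor.class} recovers the classification of the APN members when $n\ge19$. That classification is due, for all $n$, to G\"olo\u{g}lu and to Cheng and Hu \cite{CH}.
\end{remark}

\begin{example}\label{ex1}
Let $n=101$. For the values of $t$ in Table \ref{tab2} we have $n>2w^2$ and $e=e'=1$, so Theorem \ref{thm.diff} gives $\Delta_F=2^w-2$.
\begin{table}[ht]
\caption{The differential uniformity of $x^{2^t-1}$ over $\F_{2^{101}}$}\label{tab2}
\centering
\begin{tabular}{llll}
\hline
$t$ & Relation modulo $101$ & $w$ & $\Delta_F$\\ \hline
$26$ & $4t\equiv3$ & $4$ & $14$\\
$41$ & $5t\equiv3$ & $5$ & $30$\\
$17$ & $6t\equiv1$ & $6$ & $62$\\
$29$ & $7t\equiv1$ & $7$ & $126$\\ \hline
\end{tabular}
\end{table}
\end{example}

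\begin{example}\label{ex2}
Let $t\ge4$ be even and $n=2t^2-4t+1$. Then $n>t^2$, so $w=t$. In Theorem \ref{thm.split} we have $u=t-2$ and $c=t-1$, and the criterion fails at $k=1$ because $c$ is odd. Hence $\kappa=t-1$ and $\Delta_F=2^{t-1}-2$. This shows that the constant $2$ in the condition $n>2w^2$ cannot be lowered. For $t=4$ we find that $x^{15}$ is differentially $6$-uniform over $\F_{2^{17}}$, so Corollary \ref{cor.six} does need a lower bound on $n$.
\end{example}

\section{Conclusion}\label{conc}
We have shown that the largest kernel dimension of the trinomials $x^{q^t}-bx^q-ax$ over $\F_{q^n}$ is the largest multiplicity of an admissible curve over $\F_q$. This expresses the differential uniformity of $x^{2^t-1}$ for all $n$ and $t$, and gives the closed formula $\delta_F=2^w-2$ for $n>2w^2$. It also classifies the members with any prescribed local differential uniformity, outside an explicit finite set of fields.

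For $n\le2w^2$ we do not have a closed formula in general. In that range the exact value comes from a linear system if $\gcd(n,t(t-1))=1$, and otherwise it also involves the admissibility condition, which is not linear. The full differential spectrum remains open as well. Computing it along these lines would require counting the trinomials attached to each curve.

\end{document}
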